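\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\dpe}{\operatorname{dp}}

\begin{document}

\title{The Shortest Even Cycle Problem is Subcubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the length of a shortest even cycle in a directed graph with $n$ vertices and $m$ arcs in randomized time $\tilde O(nm)$, and alternatively in time $O(n^{2.66})$. Up to logarithmic factors, the first bound is the cost of finding a shortest cycle, or a shortest odd cycle, by breadth-first search. Bj\"orklund, Husfeldt, and Kaski (STOC 2022) gave the first polynomial bound for the problem, $\tilde O(n^{3+\omega})$. The best previous bound is $\tilde O(n^{1+\omega})$, due to Chen, Cui, Li, Miao, and Wang (2026).

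Both earlier algorithms evaluate the sum of the odd permutation monomials of a matrix in characteristic two. We never evaluate this sum. We use its derivatives at a few sampled vertices, and compute them from a representation of the inverse matrix as a low-rank part plus a low-degree part.

We also express the enumerator for two disjoint paths in an undirected graph by four columns of an inverse matrix. This gives the shortest total length of two disjoint paths in randomized time $\tilde O(\min\{nm,n^\omega\})$.
\end{abstract}

\maketitle

\section{Introduction}

One breadth-first search from each vertex finds a shortest odd cycle in a directed graph. We show that, given randomness and a few logarithmic factors, the length of a shortest \emph{even} cycle costs no more.\footnote{Cycles are simple and follow the direction of their arcs. Graphs are unweighted, with no loops or parallel arcs. We assume $m\geq n\geq 2$; for sparser graphs, read $m+n$ for $m$.}

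The two problems have long looked very different. A shortest odd closed walk is a cycle, whereas an even closed walk may consist of odd cycles only. Merely deciding whether an even cycle exists was open for decades, until the work of Robertson, Seymour, and Thomas~\cite{RST} and McCuaig~\cite{McC}. Bj\"orklund, Husfeldt, and Kaski~\cite{BHK} then computed the length $\ell$ of a shortest one in randomized time $\tilde O(n^{3+\omega})$, where $\omega$ is the exponent of matrix multiplication. Recently, Chen, Cui, Li, Miao, and Wang~\cite{CCLMW} reduced the time to $\tilde O(n^\omega\ell)$. In the worst case this is $\tilde O(n^{1+\omega})$, which is cubic even if $\omega=2$ and even if the graph is sparse.

Let $\omega(\kappa)$ be the exponent of multiplying an $n\times n^\kappa$ matrix by an $n^\kappa\times n$ matrix in characteristic two. Put $\ell=\infty$ if there is no even cycle.

\begin{Thm}[Length of a shortest even cycle]\label{thm:main}
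There is a randomized algorithm that, given a directed graph with $n$ vertices and $m$ arcs, never outputs a value below $\ell$ and outputs $\ell$ with probability $1-O(n^{-1})$. It can be implemented to run
\begin{itemize}
\item[(i)] in time $\tilde O(nm)$, without fast matrix multiplication; or
\item[(ii)] in time $O\bigl(n^{\max\{1-\rho+\omega(\rho),\,\omega(1+\rho)\}+\epsilon}\bigr)$ for any fixed $0\leq\rho\leq1$ and $\epsilon>0$, and in particular in time $O(n^{2.66})$.
\end{itemize}
\end{Thm}

For graphs with $O(n)$ arcs the time is $\tilde O(n^2)$. This class includes the graphs of bounded genus, for which~\cite{BHK} gives $\tilde O(n^{3.5})$. Replacing every vertex by an arc doubles the length of every cycle, so our problem is at least as hard as computing the girth of a directed graph. We know of no $O(n^{2-\epsilon})$-time algorithm for the girth when $m=O(n)$, and an improvement of (i) by a polynomial factor in this range would provide one.

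For dense graphs we fall short of the girth bound $\tilde O(n^\omega)$. If $\omega=2$, the exponent in (ii) is $5/2$. Whether $\tilde O(n^\omega)$ is attainable remains open, as does the existence of a deterministic polynomial-time algorithm. Our method of outputting the cycle itself costs a further factor $\tilde O(\ell)$ (Corollary~\ref{cor:find}). For the related problem of shortest two disjoint paths we do reach $\tilde O(\min\{nm,n^\omega\})$ (Theorem~\ref{thm:s2dp}).

\subsection{Overview of techniques}

Let $W$ be a randomly weighted adjacency matrix in characteristic two, and let $A=I+yW$. Following~\cite{BHK}, the number $\ell$ is the order in $y$ of the sum $\odd A$ of the odd permutation monomials of $A$. Chen et al.~\cite{CCLMW} evaluate this sum, and they also give a formula for its gradient in terms of $B=A^{-1}$. Our starting point is that their formula makes the evaluation unnecessary. It shows that the power series
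\begin{equation}\label{eq:F}
F_v=B_{vv}+\sum_{i,k}A_{ik}^2\,B_{vi}\,B_{ki}\,B_{kv}
\end{equation}
is a derivative of $\odd A/\det A$, and we check that it has order $\ell$ whenever $v$ lies on a shortest even cycle. Three observations then give Theorem~\ref{thm:main}.
\begin{itemize}
\item[(a)] To test for lengths near $\lambda$, it suffices to compute $\lambda$ coefficients of $F_v$ for about $n/\lambda$ random vertices $v$. The rows and columns of $B$ indexed by these vertices consist of only about $n$ coefficient vectors.
\item[(b)] The remaining factor $B_{ki}$ is needed only when $ik$ is an arc or $i=k$. Each such entry can be computed to full precision in time $\tilde O(n)$.
\item[(c)] In a dense graph the entries in (b) have $n^3$ coefficients in total, too many to write down. We instead express $y^hB$ as a matrix of rank about $n/h$ plus a matrix of degree less than $h$. We insert the two parts into~\eqref{eq:F} separately, and each leads to a rectangular matrix product.
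\end{itemize}

\subsection{Related work}

Table~\ref{tab:bounds} collects the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lll}\toprule
Question & Time & Source\\\midrule
Length of shortest cycle & $\tilde O(\min\{nm,n^\omega\})$ & Itai and Rodeh~\cite{IR}\\
Length of shortest odd cycle & $O(nm)$ & Breadth-first search\\
Length of shortest even cycle, undirected & $O(n^2)$ & Yuster and Zwick~\cite{YZ}\\
Length of shortest even cycle & $\tilde O(n^{3+\omega})$ & Bj\"orklund et al.~\cite{BHK}\\
 & $\tilde O(n^{1+\omega})$ & Chen et al.~\cite{CCLMW}\\
 & $\tilde O(\min\{nm,n^{2.66}\})$ & Theorem~\ref{thm:main}\\
Finding a shortest even cycle & $\tilde O(n^4)$ & Chen et al.~\cite{CCLMW}\\
 & $\tilde O(\min\{n^2m,n^{3.66}\})$ & Corollary~\ref{cor:find}\\\bottomrule
\end{tabular}
\vspace{1mm}
\caption{Worst-case bounds. Graphs are directed unless noted otherwise. The last five rows are randomized.}\label{tab:bounds}
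\end{table}

\noindent\emph{Odd permutations.}
The link between even cycles and the difference of permanent and determinant goes back to Vazirani and Yannakakis~\cite{VY}. In~\cite{BHK} our $\odd A$ is the parity cycle cover enumerator $\operatorname{pcc}_{n-1}A$, and it is computed by lifting to characteristic four. Chen et al.\ stay in characteristic two and compute the sum and its gradient in $O(n^\omega)$ ring operations. Lemma~\ref{lem:gradient} below and its proof are theirs.

\medskip\noindent\emph{Powers of a generic matrix.}
Sankowski and W\k{e}grzycki~\cite{SW} used the Frobenius normal form to read one entry of the first $n$ powers of a matrix in time $\tilde O(n)$. Karczmarz and Sankowski~\cite{KS} applied this to randomly weighted adjacency matrices, and obtained the first $h$ powers from one product of two thin polynomial matrices. Lemma~\ref{lem:packed} is their construction, written as an identity. We use the identity at precisions beyond $h$, where the product is too large to expand. Compressed inverses also underlie block Krylov methods~\cite{KV}. Sampling vertices to hit long paths is a standard device~\cite{UY}.

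\medskip\noindent\emph{Disjoint paths.}
Bj\"orklund and Husfeldt~\cite{BH} gave the first polynomial-time algorithm for shortest two disjoint paths, and~\cite{BHK} improved its running time to $\tilde O(n^{3+\omega})$. Substituting the evaluator of~\cite{CCLMW} would give $\tilde O(n^{1+\omega})$. Akmal, Vassilevska Williams, and Wein~\cite{AVW} use cancellation in characteristic two for a different problem, in which each of the two paths must itself be a shortest path.

\section{Preliminaries}

This section collects the algebraic tools and shows that the series $F_v$ detects shortest even cycles. The input graph $G$ has vertex set $[n]$ and arc set $E$. We put $E^\circ=E\cup\{vv:v\in[n]\}$, and write $N$ for the least power of two greater than $n$.

\subsection{Arithmetic}\label{sect:arith}

We compute in $\F=\F_{2^d}$ with $d=4\lceil\log_2n\rceil$. Constructing the field and performing one operation in it take polylogarithmic time. Two power series can be multiplied modulo $y^\mu$ in time $\tilde O(\mu)$; see~\cite{vzGG}. A nonzero polynomial of degree $t$ vanishes at a uniformly random point with probability at most $t/|\F|$~\cite{Sch,Zip}. The algorithm of Brent, Gustavson, and Yun~\cite{BGY} solves an $n\times n$ Hankel system, or reports that its matrix is singular, in time $\tilde O(n)$.

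Let $\M(r)\geq n^2+nr$ be a nondecreasing bound on the cost of a matrix product whose three dimensions are $n$, $n$, and $r$ in some order. The exponent does not depend on the order, so we may take $\M(n^\kappa)=O(n^{\omega(\kappa)+\epsilon})$. In the notation $\tilde O(n^\omega)$ we suppress the $\epsilon$. If the entries are polynomials of degree $O(h)$ with $h\leq N$, evaluation and interpolation give the product in time $\tilde O(h\,\M(r))$.

\begin{Lem}[Iterates; Keller-Gehrig~\cite{KG}]\label{lem:iterates}
Let $W\in\F^{n\times n}$ have $O(m)$ nonzero entries, let $X\in\F^{n\times s}$, and let $s\mu=O(n)$. Then $X,WX,\ldots,W^{\mu-1}X$ can be computed in time $\tilde O(s\mu m)$, and also in time $\tilde O(\M(n))$.
\end{Lem}
\begin{proof}
For the first bound, multiply by $W$ repeatedly. For the second, multiply the first $2^j$ iterates by $W^{2^j}$ to get the next $2^j$, square $W^{2^j}$, and repeat.
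\end{proof}

In characteristic two, $(I+yW)^{-1}=\sum_{t\geq0}y^tW^t$. The lemma, applied to $W$ or to its transpose, therefore computes $s$ columns or rows of this inverse modulo $y^\mu$.

\subsection{Derivatives of the odd permutation sum}

For an $n\times n$ matrix $A$, let
\[
\odd A=\sum_{\sigma\in S_n\text{ odd}}\ \prod_{i=1}^nA_{i\sigma(i)}\,.
\]
In this subsection the entries of $A$ are independent indeterminates over $\F_2$, and $\partial_{uv}$ is the derivative with respect to $A_{uv}$. Write $\Delta=\det A$, $B=A^{-1}$, and
\begin{equation}\label{eq:theta}
\Theta_{vu}=B_{vu}+\sum_{i,k}A_{ik}^2\,B_{vi}\,B_{ki}\,B_{ku}\,.
\end{equation}
We recall that $\partial_{uv}\Delta=\Delta B_{vu}$ and $\partial_{uv}B_{pq}=B_{pu}B_{vq}$. The only denominators that occur are powers of $\Delta$. Hence our identities specialize to every invertible matrix over a commutative ring of characteristic two.

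\begin{Lem}[Gradient; Chen et al.~\cite{CCLMW}]\label{lem:gradient}
For all $u,v\in[n]$,
\[
\partial_{uv}\odd A=\Delta\,\Theta_{vu}+B_{vu}\odd A\,.
\]
Equivalently, $\partial_{uv}(\odd A/\Delta)=\Theta_{vu}$.
\end{Lem}
\begin{proof}
Let $A^{(i)}$ be $A$ with row $u$ replaced by row $i$. The sum $\odd A$ is linear in row $u$, and the $v$th unit row vector equals $\sum_iB_{vi}A_{i*}$. Therefore
\[
\partial_{uv}\odd A=\sum_iB_{vi}\odd A^{(i)}\,.
\]
The term $i=u$ is $B_{vu}\odd A$. Let $i\neq u$. Exchanging the images of $i$ and $u$ changes the parity of a permutation and preserves its monomial in $A^{(i)}$. Thus $\odd A^{(i)}=\sum_{k<l}A_{ik}A_{il}D_{kl}$, where $D_{kl}$ is the minor of $A$ without rows $i,u$ and columns $k,l$. Jacobi's identity gives $D_{kl}=\Delta(B_{ki}B_{lu}+B_{li}B_{ku})$. As $(AB)_{iu}=0$, we obtain
\[
\frac{\odd A^{(i)}}{\Delta}=\sum_{k\neq l}A_{ik}B_{ki}A_{il}B_{lu}
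=(AB)_{ii}(AB)_{iu}+\sum_kA_{ik}^2B_{ki}B_{ku}=\sum_kA_{ik}^2B_{ki}B_{ku}\,.
\]
Finally, the terms of~\eqref{eq:theta} with $i=u$ add up to $B_{vu}(AB)_{uu}^2=B_{vu}$, and so cancel the first summand. The terms with $i\neq u$ therefore add up to $\Theta_{vu}$.
\end{proof}

\subsection{Even cycles through a vertex}

Now let $W$ have an indeterminate $w_{uv}$ in each position $uv\in E^\circ$ and zeros elsewhere. The diagonal indeterminates will be needed in \S\ref{sect:packed}. Take $A=I+yW$. The series $F_v=\Theta_{vv}$ of~\eqref{eq:F} is the \emph{fingerprint} of $v$. For a cycle $C$, write $w^C$ for the product of the indeterminates of its arcs.

\begin{Lem}[Order of a fingerprint]\label{lem:order}
If $G$ has no even cycle, then $F_v=0$ for all $v$. Otherwise
\[
F_v\equiv y^\ell\sum_{C\ni v}w^C\pmod{y^{\ell+1}}\,,
\]
where the sum is over the even cycles of length $\ell$ through $v$.
\end{Lem}
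\begin{proof}
Consider an odd permutation whose nontrivial cycles are cycles of $G$; no other permutation contributes to $\odd A$ or to $\partial_{vv}\odd A$. One of these cycles is even. So if $G$ has no even cycle, both quantities vanish, and Lemma~\ref{lem:gradient} gives $F_v=0$.

Otherwise the permutation moves at least $\ell$ points, with equality exactly when it consists of one shortest even cycle and fixed points. Each moved point contributes a factor $yw_{ij}$, and each fixed point contributes a factor congruent to $1$ modulo $y$. The derivative $\partial_{vv}$ keeps the permutations that fix $v$ and deletes the factor of $v$. Hence, modulo $y^{\ell+1}$,
\[
\odd A\equiv y^\ell\sum_Cw^C\,,\qquad \partial_{vv}\odd A\equiv y^\ell\sum_{C\not\ni v}w^C\,,
\]
with $C$ ranging over shortest even cycles. Since $\Delta\equiv B_{vv}\equiv1\pmod y$, the claim follows from Lemma~\ref{lem:gradient}.
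\end{proof}

\section{Evaluating fingerprints in batches}\label{sect:batch}

In this section the weights $w_{uv}$ are elements of $\F$, and $B=\sum_{t\geq0}y^tW^t$. A \emph{batch} consists of a power of two $\lambda\leq N$ and a set $S$ of at most $N/\lambda$ vertices. To \emph{evaluate} it is to compute $F_v\bmod y^\lambda$ for every $v\in S$.

\subsection{A packed form of the inverse}\label{sect:packed}

Let $\one$ be the all-ones column vector, and put
\[
R_{ji}=(\one^\top W^j)_i\qquad(j\geq0,\ i\in[n])\,.
\]
Let $V$ be the matrix with rows $\one^\top W^j$ and $U$ the matrix with columns $W^j\one$, for $0\leq j<n$. Their product $H=VU$ is the Hankel matrix with entries $\one^\top W^{i+j}\one$. Call $W$ \emph{regular} if $H$ is nonsingular. In that case put $L=UH^{-1}=V^{-1}$. We index the columns of $L$ from $0$, and set $L_{kj}=0$ for $n\leq j<N$.

\begin{Lem}[Preprocessing]\label{lem:pre}
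If the weights $w_{uv}$, $uv\in E^\circ$, are independent and uniformly random, then $W$ is regular with probability at least $1-n^{-2}$. In time $\tilde O(\min\{nm,\M(n)\})$ we can test whether $W$ is regular and, if it is, compute $L$ and all $R_{ji}$ with $j<2N$.
\end{Lem}
\begin{proof}
As a polynomial in the weights, $\det H$ has degree at most $n(n-1)$. When the off-diagonal weights are zero, $V=U^\top$ is a Vandermonde matrix and $\det H=\prod_{i<j}(w_{ii}+w_{jj})^2$. So the polynomial is nonzero, and the probability bound follows from $|\F|\geq n^4$.

Lemma~\ref{lem:iterates} supplies $U$ and the $R_{ji}$. The distinct entries of $H$ are the sums $\sum_iR_{ji}$ for $j\leq 2n-2$. Each row of $L$ is obtained by solving one Hankel system, which takes time $\tilde O(n^2)$ for all rows together.
\end{proof}

Let $h\leq N$ be a power of two, and let $r=N/h$. Define an $n\times r$ polynomial matrix $\cL$ and an $r\times n$ power series matrix $\cR$ by
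\[
\cL_{ka}=\sum_{b=0}^{h-1}L_{k,ah+b}\,y^{h-b}\,,\qquad
\cR_{ai}=\sum_{c\geq0}R_{ah+c,i}\,y^c\qquad(0\leq a<r)\,.
\]
The preprocessing provides $\cL$ in full and $\cR$ modulo $y^{h+N}$.

\begin{Lem}[Low rank plus low degree; after~\cite{KS}]\label{lem:packed}
Let $W$ be regular, and let $J=\cL\cR\bmod y^h$. Then
\begin{equation}\label{eq:packed}
y^hB=\cL\cR+J\,.
\end{equation}
\end{Lem}
\begin{proof}
Both sides vanish modulo $y^h$. Let $t\geq0$. The terms of $(\cL\cR)_{ki}$ of degree $h+t$ are those with $c=b+t$, so the coefficient of $y^{h+t}$ is
\[
\sum_{a,b}L_{k,ah+b}R_{ah+b+t,i}=\sum_{j=0}^{n-1}L_{kj}R_{j+t,i}=(LVW^t)_{ki}=(W^t)_{ki}\,.\qedhere
\]
\end{proof}

\subsection{Evaluation arc by arc}

The choice $h=N$ already gives the bound for sparse graphs.

\begin{Lem}[Sparse evaluation]\label{lem:sparse}
For regular $W$, a batch can be evaluated in time $\tilde O(nm)$.
\end{Lem}
\begin{proof}
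With $h=N$, the matrix $\cL$ is a single column and $\cR$ is a single row. By~\eqref{eq:packed}, the coefficients of $B_{ki}\bmod y^N$ are the upper $N$ coefficients of $\cL_{k0}\cR_{0i}\bmod y^{2N}$. We compute these for all $ik\in E^\circ$ in time $\tilde O(nm)$.

For each $v\in S$, Lemma~\ref{lem:iterates} gives row $v$ and column $v$ of $B$ modulo $y^\lambda$ in time $\tilde O(m\lambda)$. The sum~\eqref{eq:F} has at most $m+n$ nonzero terms, so it takes time $\tilde O(m\lambda)$ as well. Since $|S|\lambda\leq N$, the total is $\tilde O(nm)$.
\end{proof}

\section{A randomized algorithm for shortest even cycle}\label{sect:alg}

This section states the algorithm of Theorem~\ref{thm:main} and proves part (i).

\subsection{Computing the length}\label{sect:length}

The algorithm has four steps.
\begin{itemize}
\item[(S1)] Draw $w_{uv}\in\F$ independently and uniformly at random for all $uv\in E^\circ$.
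\item[(S2)] Run the preprocessing of Lemma~\ref{lem:pre}. If $W$ is not regular, output $\infty$ and stop.
\item[(S3)] For $\lambda=2,4,8,\ldots,N$ in turn, do the following. Draw $2\lceil\ln n\rceil N/\lambda$ vertices independently and uniformly at random. Divide them into $2\lceil\ln n\rceil$ batches and evaluate these. If some $F_v\bmod y^\lambda$ is nonzero, output the least exponent of $y$ that occurs in any of them and stop.
\item[(S4)] Output $\infty$.
\end{itemize}

By Lemma~\ref{lem:order}, all coefficients of degree less than $\ell$ vanish for every choice of weights. The output is therefore never below $\ell$, and it is always correct when $\ell=\infty$.

Suppose that $\ell$ is finite, and fix a shortest even cycle $C$. Let $\lambda$ be the power of two with $\lambda/2\leq\ell<\lambda$. No earlier round of (S3) stops the algorithm. The sample of round $\lambda$ misses $C$ with probability at most
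\[
\Bigl(1-\frac{\lambda}{2n}\Bigr)^{2\lceil\ln n\rceil N/\lambda}\leq\frac1n\,.
\]
Fix a sample that contains a vertex $v$ of $C$. Distinct cycles have distinct monomials, so the coefficient of $y^\ell$ in $F_v$ is a nonzero polynomial of degree $\ell$ in the weights. The weights are independent of the sample, and hence this coefficient vanishes with probability at most $n^{-3}$. Step (S2) fails with probability at most $n^{-2}$. Altogether the output is $\ell$ with probability $1-O(n^{-1})$.

The algorithm evaluates $O(\log^2n)$ batches. With Lemma~\ref{lem:sparse}, this proves Theorem~\ref{thm:main}(i).

\subsection{Finding the cycle}

The usual self-reduction applies to either implementation.

\begin{Cor}[Finding a shortest even cycle]\label{cor:find}
If $G$ has an even cycle, a shortest one can be found with probability $1-O(n^{-1})$ using $O(\ell\log n)$ runs of the algorithm of Theorem~\ref{thm:main}.
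\end{Cor}
\begin{proof}
The minimum of three runs is wrong with probability $O(n^{-3})$, so we may assume that all answers below are correct. Compute $\ell$, and start with all arcs unmarked. List the unmarked arcs. By binary search, find the longest prefix of the list whose deletion leaves an even cycle of length $\ell$, and delete it. If an unmarked arc remains, mark the first one and repeat. A marked arc lies on every remaining even cycle of length $\ell$. So there are at most $\ell+1$ rounds, and at the end the marked arcs form such a cycle.
\end{proof}

\section{A faster implementation for dense graphs}\label{sect:dense}

This section proves Theorem~\ref{thm:main}(ii). Only the evaluation of a batch changes. Let $W^{(2)}$ be the entrywise square of $W$. The entrywise square of $A$ is then
\[
K=I+y^2W^{(2)}\,.
\]
For an $n\times n$ matrix $X$ of power series, define
\[
T_v(X)=\sum_{i,k}B_{vi}\,K_{ik}X_{ki}\,B_{kv}\,.
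\]
This is linear in $X$, and $F_v=B_{vv}+T_v(B)$. We show how to evaluate $T_v$ on each of the two parts of~\eqref{eq:packed}.

Fix a batch $(\lambda,S)$, a power of two $h\leq N$, and $r=N/h$. We assume that the rows and columns of $B$ indexed by $S$ are known modulo $y^{2\lambda}$. By Lemma~\ref{lem:iterates}, this costs $\tilde O(\M(n))$.

\subsection{Matrices of low degree}

Here we cut each long column of $B$ into short pieces.

\begin{Lem}[Low degree]\label{lem:lowdeg}
Let $g\leq h$ be a power of two, and let $\mu\leq2\lambda$ be a multiple of $g$. Given a polynomial matrix $X$ of degree less than $g$, we can compute $T_v(X)\bmod y^\mu$ for all $v\in S$ in time $\tilde O(h\,\M(r))$.
\end{Lem}
\begin{proof}
Form the matrix $Y$ with $Y_{ik}=K_{ik}X_{ki}$, which has degree less than $g+2$. Then $T_v(X)=B_{v*}YB_{*v}$. Write
\[
B_{*v}\equiv\sum_{j=0}^{\mu/g-1}y^{jg}\,x_{vj}\pmod{y^\mu}
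\]
with polynomial vectors $x_{vj}$ of degree less than $g$. There are $|S|\mu/g\leq2N/g=2rh/g$ of these vectors. Multiply $Y$ by them, $r$ vectors at a time. This requires at most $2h/g$ products, each of cost $\tilde O(g\,\M(r))$. Shifting and adding the results gives every $YB_{*v}\bmod y^\mu$. The inner products with the rows $B_{v*}$ take time $\tilde O(|S|n\mu)=\tilde O(n^2)$.
\end{proof}

\subsection{Matrices of low rank}

Here we move the two factors onto the row and the column of $B$. What remains between them is the fixed matrix $K$.

\begin{Lem}[Low rank]\label{lem:lowrank}
Let $\mu\leq2\lambda$. Given $\cL$ and $\cR$ modulo $y^\mu$, we can compute $T_v(\cL\cR)\bmod y^\mu$ for all $v\in S$ in time $\tilde O(\M(rN))$.
\end{Lem}
\begin{proof}
For $v\in S$ and $0\leq a<r$, define vectors $p_{va}$ and $q_{va}$ by
\[
(p_{va})_i=B_{vi}\cR_{ai}\,,\qquad(q_{va})_k=\cL_{ka}B_{kv}\,.
\]
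Then
\[
T_v(\cL\cR)=\sum_{a=0}^{r-1}p_{va}^\top\bigl(q_{va}+y^2W^{(2)}q_{va}\bigr)\,.
\]
Forming all these vectors modulo $y^\mu$ takes time $\tilde O(r|S|n\mu)=\tilde O(rn^2)$. The vectors $q_{va}$ have $r|S|\mu\leq2rN$ coefficient vectors in total, each in $\F^n$. The matrix $W^{(2)}$ does not involve $y$, so we can multiply it by all of them at cost $O(\M(rN))$. The final inner products take time $\tilde O(rn^2)$.
\end{proof}

\subsection{Balancing the two parts}

We now combine the lemmas.

\begin{Lem}[Dense evaluation]\label{lem:dense}
For regular $W$, a batch can be evaluated in time
\[
\tilde O\bigl(h\,\M(r)+\M(rN)\bigr)\,.
\]
If $\lambda\leq h$, the second term can be omitted.
\end{Lem}
\begin{proof}
A square product splits into $h$ products of cost $\M(r)$. So the preprocessing and the rows and columns indexed by $S$ cost $\tilde O(h\,\M(r))$. Within the same bound, compute $\cL\cR\bmod y^{2h}$. By~\eqref{eq:packed}, this gives both $J$ and $B\bmod y^h$.

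If $\lambda\leq h$, apply Lemma~\ref{lem:lowdeg} to $X=B\bmod y^\lambda$ with $g=\mu=\lambda$. This gives $T_v(B)\bmod y^\lambda$.

If $\lambda>h$, put $\mu=h+\lambda$. This is a multiple of $h$, and it is at most $\min\{2\lambda,h+N\}$. By~\eqref{eq:packed},
\[
y^hT_v(B)=T_v(J)+T_v(\cL\cR)\,.
\]
Compute the two terms modulo $y^\mu$, the first by Lemma~\ref{lem:lowdeg} with $g=h$ and the second by Lemma~\ref{lem:lowrank}. Dividing their sum by $y^h$ gives $T_v(B)\bmod y^\lambda$.

In both cases, adding $B_{vv}$ yields $F_v\bmod y^\lambda$.
\end{proof}

Use Lemma~\ref{lem:dense} in (S3), with $r=\Theta(n^\rho)$. This gives the general bound in Theorem~\ref{thm:main}(ii). For the numerical bound, Le Gall and Urrutia~\cite{LGU} prove, over every field, that
\[
\omega(0.35)\leq2.001957\,,\qquad\omega(1.3)\leq2.621644\,,\qquad\omega(1.4)\leq2.708400\,.
\]
The function $\omega(\kappa)$ is nondecreasing and convex~\cite{LR}. For $\rho=0.343$ we get
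\[
1-\rho+\omega(\rho)\leq0.657+\omega(0.35)<2.659\,,\qquad
\omega(1+\rho)\leq0.57\,\omega(1.3)+0.43\,\omega(1.4)<2.659\,.
\]
This completes the proof of Theorem~\ref{thm:main}.

\medskip\noindent\emph{Remark.}
Suppose that $\ell$ is finite, and take $h=\lambda$ in round $\lambda$. A successful run stops with $\lambda\leq2\ell$. By Lemma~\ref{lem:dense} it takes time $\tilde O(\ell\,\M(n/\ell))$, compared with $\tilde O(\ell\,\M(n))$ in~\cite{CCLMW}.

\section{Shortest two disjoint paths in undirected graphs}\label{sect:s2dp}

The expensive factor in~\eqref{eq:F} is $B_{ki}$, which involves neither the row nor the column of $v$. For two disjoint paths we show that all such factors cancel.

\begin{Thm}[Shortest two disjoint paths]\label{thm:s2dp}
Let $G$ be an undirected graph with $n$ vertices, $m$ edges, and distinct terminals $s_1,t_1,s_2,t_2$. The least total length of an $s_1$--$t_1$ path and an $s_2$--$t_2$ path that are vertex-disjoint can be computed in time $\tilde O(\min\{nm,n^\omega\})$ with probability $1-O(n^{-1})$.
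\end{Thm}

Rename the terminals $s_1,t_1,s_2,t_2$ as $1,2,3,4$. For a symmetric matrix $A$ in characteristic two, the disjoint paths enumerator of~\cite{BH,BHK} is
\[
\dpe A=\sum_{P_1,P_2}\Bigl(\prod_{uv\in P_1\cup P_2}A_{uv}\Bigr)\det A_{P_1,P_2}\,.
\]
Here $P_1$ and $P_2$ range over vertex-disjoint $1$--$2$ and $3$--$4$ paths in the complete graph on $[n]$, and $A_{P_1,P_2}$ is $A$ without the rows and columns of their vertices. For invertible $A$ with inverse $B$, define
\[
Q(a,b;c,d)=\sum_{i,k}B_{ai}B_{bi}\,A_{ik}^2\,B_{kc}B_{kd}\,.
\]

\begin{Lem}[Four columns suffice]\label{lem:dp}
Every invertible symmetric matrix $A$ over a commutative ring of characteristic two satisfies
\begin{equation}\label{eq:dp}
\frac{\dpe A}{\det A}=B_{12}B_{34}+Q(1,2;3,4)+Q(1,3;2,4)+Q(1,4;3,2)\,.
\end{equation}
\end{Lem}
\begin{proof}
Let $(a,b,c,d)$ be an ordering of the terminals. We compute $\partial_{ca}\partial_{db}\odd A$ in two ways.

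First let $A$ have independent indeterminate entries, and put $\Phi=\odd A/\Delta$. In characteristic two every $A_{ik}^2$ has derivative zero. Differentiating the other factors in~\eqref{eq:theta} gives
\begin{align*}
\partial_{db}\Theta_{ac}
&=B_{ad}B_{bc}+B_{ad}(\Theta_{bc}+B_{bc})+Q(a,b;c,d)+B_{bc}(\Theta_{ad}+B_{ad})\\
&=Q(a,b;c,d)+B_{ad}B_{bc}+B_{ad}\Theta_{bc}+B_{bc}\Theta_{ad}\,.
\end{align*}
Define $\Lambda(ac|bd)=B_{ac}\Theta_{bd}+B_{bd}\Theta_{ac}+\Phi B_{ac}B_{bd}$. Lemma~\ref{lem:gradient} and the product rule for $\odd A=\Delta\Phi$ yield
\begin{equation}\label{eq:second}
\Delta^{-1}\partial_{ca}\partial_{db}\odd A=Q(a,b;c,d)+B_{ad}B_{bc}+\Lambda(ac|bd)+\Lambda(ad|bc)\,.
\end{equation}
Now specialize to the given symmetric matrix. Then $B$ and $\Theta$ are symmetric. Hence $\Lambda(ac|bd)$ depends only on the unordered pairing $ac|bd$ of the terminals.

For the second computation, note that $\partial_{ca}\partial_{db}\odd A$ sums over the odd permutations with $c\mapsto a$ and $d\mapsto b$. Deleting these two arcs leaves two disjoint paths from $\{a,b\}$ to $\{c,d\}$, together with a permutation $\tau$ of the other vertices. By symmetry, the weight of such a configuration does not depend on the directions of its paths. For $j\in\{0,1\}$, let $Z_j(\pi)$ be the total weight of the configurations whose paths realize the pairing $\pi$ and in which $n$ minus the number of cycles of $\tau$ is congruent to $j$ modulo $2$. The deleted arcs close the paths into two cycles for the pairing $ac|bd$, and into one cycle for $ad|bc$. Therefore
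\begin{equation}\label{eq:Z}
\partial_{ca}\partial_{db}\odd A=Z_1(ac|bd)+Z_0(ad|bc)\,.
\end{equation}

As in~\cite{BH}, we add three such expressions. We use the following orderings:
\[
\begin{array}{c|cc}
(a,b,c,d)&ac|bd&ad|bc\\\hline
(1,2,3,4)&13|24&14|23\\
(1,3,2,4)&12|34&14|23\\
(1,4,3,2)&13|24&12|34
\end{array}
\]
The right-hand sides of~\eqref{eq:Z} add up to $Z_0(12|34)+Z_1(12|34)=\dpe A$. In the sum of the right-hand sides of~\eqref{eq:second}, each $\Lambda$ occurs twice, and so does $B_{14}B_{23}$. What remains is the right-hand side of~\eqref{eq:dp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:s2dp}]
Let $W$ be symmetric, with one indeterminate for each edge of $G$ and zeros elsewhere, and take $A=I+yW$. All principal minors of $A$ are congruent to $1$ modulo $y$. If there is no solution, then $\dpe A=0$. Otherwise the order of $\dpe A/\det A$ is the least total length of a solution, which is less than $n$. The coefficient at that order is a sum of distinct monomials, one for each optimal solution. It remains nonzero with probability at least $1-n^{-3}$ when we substitute independent random elements of $\F$.

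It therefore suffices to evaluate the right-hand side of~\eqref{eq:dp} modulo $y^n$. Since $B$ is symmetric, only its first four columns occur, and Lemma~\ref{lem:iterates} supplies them. Each $Q$ has the form $p^\top(I+y^2W^{(2)})q$, where $p$ and $q$ are entrywise products of two of these columns. We multiply $W^{(2)}$ by the $n$ coefficient vectors of $q$ in time $\tilde O(\min\{nm,n^\omega\})$. The remaining operations take time $\tilde O(n^2)$.
\end{proof}

\end{document}
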